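# Tyler's estimator is almost a Wishart matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the whole distribution of Tyler's shape estimator, under any elliptical model, with that of the Gaussian sample covariance matrix $S$. Suppose that $p\le(1-\varepsilon)n$. First, every scale-invariant event of probability $\alpha$ for $S$ has probability at most $C\alpha^c+Ce^{-cn}$ for Tyler's estimator, with constants depending only on $\varepsilon$. Gaussian guarantees therefore transfer to all elliptical laws, in every norm and under every structural assumption. Second, as $p\to\infty$, Tyler's estimator agrees up to scale, with vanishing total variation error, with $(S^{-1}-\tau\Sigma^{-1})^{-1}$, where $\tau=1/p+1/(n-p)$. The Tracy–Widom law follows. We also compute the limiting total variation distance to $S$ itself and show that the condition on $p/n$ is necessary.

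## 1. Introduction

Let $n>p\ge2$ and $\Sigma\succ0$. We observe
$$x_i=\rho_i\Sigma^{1/2}g_i,\qquad i=1,\dots,n,$$
where the $g_i$ are independent $N(0,I_p)$ vectors and the $\rho_i$ are arbitrary nonzero random scalars. This includes all centred elliptical laws without an atom at zero. Tyler's estimator [23] is the positive definite solution of
$$T=\frac pn\sum_{i=1}^n\frac{x_ix_i^\top}{x_i^\top T^{-1}x_i}.$$
For points in general position it exists and is unique up to scale [13]. We write $[A]=pA/\operatorname{tr}A$ for the *shape* of a matrix $A$.

The benchmark is the unobservable Gaussian sample covariance
$$S=\Sigma^{1/2}W\Sigma^{1/2},\qquad W=\frac1n\sum_i g_ig_i^\top .$$
Throughout, $\|\cdot\|$ is the operator norm, $\|\cdot\|_F$ is the Frobenius norm, and
$$\gamma=\frac pn,\qquad \theta=\frac1{1-\gamma},\qquad \tau=\frac\theta p=\frac1p+\frac1{n-p}.$$

### 1.1 Previous results

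Much of the theory of $T$ asks whether it behaves as if the data were Gaussian. This has been studied one statistic at a time.

*Error bounds.* Soloveychik and Wiesel [22] proved a Frobenius bound and asked for an operator norm bound. Franks and Moitra [9] obtained one up to logarithms. Lau and Ramachandran [15] removed the logarithms, reaching the optimal relative error $O(\sqrt{p/n})$ when $n$ exceeds a large multiple of $p$. Sparse estimation was treated separately in [10, 21].

*The spectrum.* Dümbgen [6] found the first-order behaviour of the condition number when $\gamma\to0$. When $\gamma$ has a limit in $(0,1)$, Zhang, Cheng and Singer [24] showed that $\|[T]-W\|=O_P(\sqrt{\log n/n})$ for $\Sigma=I$. Romanov, Kur and Nadler [21] repaired and extended their proof. This gives the Marchenko–Pastur law, but the error exceeds the scale $n^{-2/3}$ on which the top eigenvalue fluctuates. Finding the law of that eigenvalue is posed as a problem in [24]. A central limit theorem for linear spectral statistics is known in the same regime; see [8] and reference 13 there.

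*The Wishart approximation.* For fixed $p$, the asymptotic covariance of $T$ matches that of a Wishart matrix with $np/(p+2)$ degrees of freedom [23]. Such approximations are widely used in signal processing [5, 20].

To our knowledge, no earlier result compares the laws of $T$ and $S$ on all events in growing dimension.

### 1.2 New results

**Theorem 1 (transfer principle).** *For every $\varepsilon\in(0,1)$ there are $C,c>0$ with the following property. If $2\le p\le(1-\varepsilon)n$, then for every $\Sigma\succ0$ and every Borel set $\mathcal A$,*
$$\mathbb P([T]\in\mathcal A)\le C\,\mathbb P([S]\in\mathcal A)^c+Ce^{-cn}.$$

Put $S_\tau=(S^{-1}-\tau\Sigma^{-1})^{-1}$ if $\tau\|W\|<1$, and $S_\tau=S$ otherwise. Define the standardized John statistic, which depends only on the shape, by
$$J(A)=\frac n2\Big(\frac{p\operatorname{tr}A^2}{(\operatorname{tr}A)^2}-1\Big)-\frac{p+1}2 .$$

**Theorem 2 (the law of Tyler's estimator).** *Let $p\to\infty$ with $p\le(1-\varepsilon)n$. Then, uniformly in $\Sigma$,*
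$$d_{\rm TV}([T],[S_\tau])\to0 .$$
*Moreover, the density of the law of $[T]$ with respect to that of $[S]$, evaluated at $[S]$, equals*
$$\exp\big(\theta J(W)-\theta^2/2\big)+o_P(1).$$

Let $\Phi$ be the standard normal distribution function, and let $S^{(m)}$ be the sample covariance of $m$ independent $N(0,\Sigma)$ vectors.

**Theorem 3 (exact distance to Wishart laws).** *Let $p\to\infty$ with $n>p$ and $\gamma\to\gamma_\infty\in[0,1]$.*

*(a) If $\gamma_\infty<1$, then $d_{\rm TV}([T],[S])\to2\Phi\big(\frac1{2(1-\gamma_\infty)}\big)-1$.*

*(b) If $\gamma_\infty=1$, then $d_{\rm TV}([T],[S])\to1$. Hence the inequality of Theorem 1 cannot hold with fixed constants along any such sequence.*

*(c) If $\gamma_\infty=0$ and $m=\lfloor np/(p+2)\rfloor$, then $d_{\rm TV}([T],[S^{(m)}])\to0$. If $0<\gamma_\infty<1$, no sequence $m$ has this property.*

### 1.3 Consequences

Suppose a procedure applied to $[S]$ meets some error bound except with probability $e^{-t}$, where $t\le n$. By Theorem 1, the same procedure applied to $[T]$ meets *the same bound* except with probability $Ce^{-ct}$. The procedure and the loss are arbitrary. Here are three instances.

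**Corollary 4.** *Let $p\le(1-\varepsilon)n$, $\operatorname{tr}\Sigma=p$ and $1\le t\le n$. Each of the following holds with probability at least $1-Ce^{-ct}$.*

1. *If $\delta=\sqrt{p/n}+\sqrt{t/n}<1$, the condition number of $\Sigma^{-1/2}T\Sigma^{-1/2}$ is at most $\big(\frac{1+\delta}{1-\delta}\big)^2$.*
2. *$\|[T]-\Sigma\|\le C\|\Sigma\|\sqrt{(r+t)/n}$, where $r=\operatorname{tr}\Sigma/\|\Sigma\|$ is the effective rank.*
3. *$|[T]_{jk}-\Sigma_{jk}|\le C\sqrt{\Sigma_{jj}\Sigma_{kk}(\log p+t)/n}$ for all $j,k$.*

The first item extends [15] to every aspect ratio below one, with the sharp leading term. The second replaces the dimension by the effective rank.

Theorem 2 transfers limit laws as well.

**Corollary 5.** *Let $p\to\infty$ with $p\le(1-\varepsilon)n$. One can couple $T$ with a copy of $S$ so that, with probability tending to one,*
$$\Big(1-\frac C{\sqrt{np}}\Big)[S]\preceq[T]\preceq\Big(1+\frac C{\sqrt{np}}\Big)[S].$$
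*In particular, for $\Sigma=I$,*
$$\frac{n\lambda_{\max}([T])-(\sqrt n+\sqrt p)^2}{(\sqrt n+\sqrt p)(n^{-1/2}+p^{-1/2})^{1/3}}\ \Rightarrow\ \mathrm{TW}_1 .$$

The coupling holds for every $\Sigma$. So any limit law for an eigenvalue of $[S]$, on a relative scale much larger than $(np)^{-1/2}$, also holds for $[T]$. This covers the usual edge and outlier fluctuations in spiked models, which were also asked about in [24].

**Method.** Tyler's estimator is exactly a Wishart matrix with a random, rotation-invariant population covariance $I+D$ (Section 2). We show that $\|D\|_F^2\approx2\theta\gamma$ and $\|D\|=o(\sqrt\gamma)$ (Section 3). This puts $D$ at the detection boundary for Gaussian covariance testing [3], where a second moment calculation identifies the likelihood ratio (Section 4). A related analysis, for mixtures over GOE directions in the proportional regime, appears in [11].

## 2. Preliminaries and an exact representation

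Constants $C,c>0$ may change from line to line. They depend at most on $\varepsilon$ and on any subscripts shown. Let $\mathbb S$ be the space of traceless symmetric $p\times p$ matrices with the trace inner product, and let $d=\dim\mathbb S=(p-1)(p+2)/2$. We use four standard facts.

**(F1)** Let $V$ be uniform on $SO(n)$, or on $\{V\in\mathbb R^{k\times n}:VV^\top=I\}$ with $k<n$, equipped with the Frobenius distance. If $\mathbb P(V\in\mathcal B)\ge1/4$, then $\mathbb P(\operatorname{dist}(V,\mathcal B)\ge s)\le Ce^{-cns^2}$. The same bound holds for the deviation of a 1-Lipschitz function from its mean or median, or from its root mean square if it is nonnegative [19, Ch. 5].

**(F2)** The eigenvalues of $W^{1/2}$ lie within $\sqrt\gamma+s$ of $1$ with probability at least $1-2e^{-ns^2/2}$ [4].

**(F3)** Conjugation by $O(p)$ is irreducible on $\mathbb S$, so a self-adjoint map commuting with it is scalar. In particular, for $B\in\mathbb S$ and Haar-distributed $O$, the matrix $OBO^\top$ has mean zero and covariance $(\|B\|_F^2/d)\,\mathrm{Id}_{\mathbb S}$. Its law is the same for $O(p)$ and for $SO(p)$.

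**(F4)** If $p\to\infty$ and $\gamma\to\gamma_\infty\in[0,1)$, then $J(W)\Rightarrow N(0,1)$. See [16] for $\gamma_\infty>0$ and [2] for $\gamma_\infty=0$.

Tyler's equation ignores the $\rho_i$ and is equivariant under invertible linear maps. Also $[A]\mapsto[\Sigma^{1/2}A\Sigma^{1/2}]$ is a bijection of shapes. It therefore suffices to prove Theorems 1–3 for $\Sigma=I$ and $x_i=g_i$, which we assume except in the corollaries.

Let $G=(g_1,\dots,g_n)$ and
$$V=(v_1,\dots,v_n)=(GG^\top)^{-1/2}G .$$
It is classical that $V$ is uniform on $\{VV^\top=I_p\}$ and independent of $W$. Let $R$ be Tyler's estimator of $v_1,\dots,v_n$, normalized by $\operatorname{tr}R=p$, and put $D=R-I\in\mathbb S$.

**Lemma 6.** *The matrix $R$ is independent of $W$, its law is invariant under orthogonal conjugation, and*
$$[T]=[W^{1/2}RW^{1/2}]\overset{d}{=}[R^{1/2}WR^{1/2}].$$

*Proof.* The first two claims hold because $R$ is an equivariant function of $V$. The equality follows from $G=\sqrt n\,W^{1/2}V$. The two products have the same eigenvalues and both have orthogonally invariant laws, so their laws agree. ∎

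## 3. The size of $D$

**Proposition 7.** *Let $p\le(1-\varepsilon)n$. For all $s,\eta>0$:*

*(a) $\mathbb P(\|D\|>1/4)\le Ce^{-cn}$.*

*(b) $\mathbb P(\|D\|_F>C\sqrt\gamma+s)\le Ce^{-cns^2}+Ce^{-cn}$.*

*(c) $\mathbb P(\|D\|>\eta\sqrt\gamma)\le C_\eta e^{-c_\eta p}$.*

*(d) If $p\to\infty$, then $\|D\|_F^2/\gamma-2\theta\to0$ in probability.*

Set
$$\ell_i=|v_i|^2,\quad u_i=\frac{v_i}{|v_i|},\quad Y_i=u_iu_i^\top-\frac Ip,\quad U=\sqrt\gamma\,(u_1,\dots,u_n).$$
Define a matrix $Z\in\mathbb S$ and a positive semidefinite operator $\mathcal K$ on $\mathbb S$ by
$$Z=\gamma\sum_iY_i=UU^\top-I,\qquad \mathcal KH=\gamma\sum_i\langle Y_i,H\rangle Y_i .$$
An upper bound on $\mathcal K$ is the expansion condition of [9]. We will locate its entire nonzero spectrum.

### 3.1 A deterministic linearization

**Lemma 8.** *For every $M$ there is $\eta_0=\eta_0(\varepsilon,M)>0$ such that the following holds for $\eta\le\eta_0$. Suppose that $\|Z\|\le\eta$, that $\|Z\|_F\le M$, and that every nonzero eigenvalue of $\mathcal K$ is within $\eta$ of $\gamma$. Then*
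$$\|D-\theta Z\|_F\le15\varepsilon^{-3}\eta\|Z\|_F .$$

*Proof.* For $H\in\mathbb S$ with $\|H\|\le1/2$, the Schur complement formula gives
$$\phi_i(H):=\frac1{u_i^\top(I+H)^{-1}u_i}=1+u_i^\top Hu_i+r_i(H),\qquad |r_i(H)|\le2|Hu_i|^2 .$$
Suppose $H=\gamma\sum_i\phi_i(H)Y_i$. Then $I+H=\gamma\sum_i\phi_i(H)u_iu_i^\top+aI$ for some scalar $a$. Multiplying by $(I+H)^{-1}$ and taking traces gives $a=0$. So $I+H$ solves Tyler's equation, and $H=D$ by uniqueness.

For $\eta\le\varepsilon/2$ we have $\|\mathcal K\|\le1-\varepsilon/2$, and the equation for $H$ can be written
$$H=F(H):=(\mathrm{Id}-\mathcal K)^{-1}\Big(Z+\gamma\sum_ir_i(H)Y_i\Big).$$
Put $A=15\varepsilon^{-3}$ and consider the ball of matrices $H=\theta Z+E$ with $E\in\mathbb S$ and $\|E\|_F\le A\eta\|Z\|_F$. On this ball $\|H\|\le1/2$ if $\eta_0$ is small. We show that $F$ maps the ball into itself.

Since $Z$ lies in the span of the $Y_i$, which is the range of $\mathcal K$,
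$$\|(\mathrm{Id}-\mathcal K)^{-1}Z-\theta Z\|_F\le2\varepsilon^{-2}\eta\|Z\|_F .$$
The map $r\mapsto\gamma\sum r_iY_i$ from $\mathbb R^n$ to $\mathbb S$ has norm $\sqrt{\gamma\|\mathcal K\|}\le\sqrt\gamma$. For any symmetric $B$,
$$\gamma\sum_i|Bu_i|^4\le\|B\|^2\operatorname{tr}\big(B^2(I+Z)\big)\le2\|B\|^2\|B\|_F^2 .$$
Using $|r_i(H)|\le4\theta^2|Zu_i|^2+4|Eu_i|^2$, we obtain
$$\Big\|\gamma\sum_ir_i(H)Y_i\Big\|_F\le6\big(\theta^2\eta\|Z\|_F+\|E\|_F^2\big).$$
Therefore
$$\|F(H)-\theta Z\|_F\le\big(14\varepsilon^{-3}+12\varepsilon^{-1}A^2M\eta\big)\eta\|Z\|_F\le A\eta\|Z\|_F$$
for small $\eta_0$. Brouwer's fixed point theorem finishes the proof. ∎

### 3.2 Estimates for the whitened sample

Each $\ell_i$ has law $\mathrm{Beta}(p/2,(n-p)/2)$. Given $v_1$, the remaining columns are $(I-v_1v_1^\top)^{1/2}$ times a uniform $p\times(n-1)$ matrix with orthonormal rows. Hence
$$(u_1^\top u_2)^2=\frac{(1-\ell_1)b}{1-\ell_1b}\le b,\tag{1}$$
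where $b\sim\mathrm{Beta}(1/2,(p-1)/2)$ is independent of $\ell_1$.

**Lemma 9.** *Let $\delta\in(0,1)$ and $p\ge p_0(\varepsilon,\delta)$. With probability at least $1-Ce^{-c\delta^2n}$, we have $\|U-V\|\le\delta$ and $\|Z\|\le3\delta$, and every nonzero eigenvalue of $\mathcal K$ is within $25\delta$ of $\gamma$.*

*Proof.* **Step 1: $U$ is close to $V$.** Put $e_i=|v_i|-\sqrt\gamma$, so that $V-U$ has columns $e_iu_i$. By (F1), $\mathbb Ee_i^4\le C/n^2$.

The columns with $|e_i|\le\delta\sqrt\gamma/4$ are columns of $V$ multiplied by scalars of size at most $\delta/3$. They form a matrix of norm at most $\delta/3$. The other columns form a matrix of Frobenius norm at most $2f(V)$, where
$$f(V)^2=\sum_i\big(|e_i|-\delta\sqrt\gamma/8\big)_+^2 .$$
The function $f$ is 1-Lipschitz. The inequality $(x-a)_+^2\le x^4/a^2$ gives $\mathbb Ef^2\le C/(\delta^2p)$. For large $p$, (F1) then gives $f\le\delta/3$ with the required probability. On this event $\|U-V\|\le\delta$ and $\|Z\|=\|UU^\top-VV^\top\|\le3\delta$.

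**Step 2: the Gram matrix, in probability.** The operator $\mathcal K$ has the same nonzero eigenvalues as the $n\times n$ matrix $K=(\gamma\langle Y_i,Y_j\rangle)$. Let
$$\Xi=K-\gamma(I_n-\mathbf 1\mathbf 1^\top/n).$$
Its diagonal entries are $-(1-\gamma)/n$. Its off-diagonal part $\Xi^\circ$ has entries $\xi_{ij}/n$, where $\xi_{ij}=p(u_i^\top u_j)^2-(1-\gamma)$. By (1), each moment of $\xi_{12}$ is bounded uniformly in $n$ and $p$. Exchangeability gives
$$\mathbb E\operatorname{tr}(\Xi^\circ)^4\le|\mathbb E\,\xi_{12}\xi_{23}\xi_{34}\xi_{41}|+C/n .\tag{2}$$

We claim that this tends to zero as $p\to\infty$, uniformly in $n$. By passing to subsequences we may assume $\gamma\to\gamma_\infty$. The leading $4\times4$ block of $V^\top V$ has the law of $(A+B)^{-1/2}A(A+B)^{-1/2}$, where $A$ and $B$ are independent standard $4\times4$ Wishart matrices with $p$ and $n-p$ degrees of freedom. Subtracting $\gamma I$ gives
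$$(A+B)^{-1/2}\big((1-\gamma)A-\gamma B\big)(A+B)^{-1/2}.$$
Here $(A+B)/n\to I$. By the central limit theorem, the middle factor divided by $\sqrt p$ converges in law, and its entries above the diagonal become independent $N(0,1-\gamma_\infty)$ variables. Since $\ell_i/\gamma\to1$, the variables $\sqrt p\,u_i^\top u_j$, $i<j\le4$, have that same limit.

Thus the four factors in (2) converge to independent centred variables. Uniform integrability proves the claim, and so $\|\Xi\|\to0$ in probability.

**Step 3: exponential probability.** For large $p$, the set
$$\mathcal B=\{\|U-V\|\le\delta,\ \|\Xi\|\le\delta\}$$
has probability at least $1/4$. By Step 1 and (F1), with probability at least $1-Ce^{-c\delta^2n}$ we have $\|U-V\|\le\delta$ and $\|V-V'\|_F\le\delta$ for some $V'\in\mathcal B$. Primes denote quantities built from $V'$. With $\circ$ the entrywise product,
$$\Xi-\Xi'=\gamma^{-1}(U^\top U+U'^\top U')\circ(U^\top U-U'^\top U').$$
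By Schur's inequality, entrywise multiplication by a correlation matrix does not increase the operator norm. Hence $\|\Xi-\Xi'\|\le8\|U-U'\|\le24\delta$, and $\|\Xi\|\le25\delta$.

By Weyl's inequality, the largest $n-1$ eigenvalues of $K$ are within $25\delta$ of $\gamma$. The smallest is exactly zero, because $K\succeq0$ and $\sum_i\ell_iY_i=VV^\top-I=0$. ∎

**Lemma 10.** *For $p\ge p_0(\varepsilon)$ there are numbers $m_{\rm op}$ and $m_F$ with*
$$m_{\rm op}\le Cp^{-1/4}\sqrt\gamma,\qquad \big|m_F-\sqrt{2\gamma(1-\gamma)}\big|\le Cn^{-1/2},$$
*such that each of $\big|\|Z\|-m_{\rm op}\big|$ and $\big|\|Z\|_F-m_F\big|$ exceeds $s$ with probability at most $Ce^{-cns^2}+Ce^{-cn}$.*

*Proof.* Take $m_{\rm op}$ and $m_F$ to be the medians.

**Concentration.** We have $\mathbb E(\gamma/\ell_1)^2\le C$ for $p\ge5$. The bound on $\mathbb Ee_1^4$ gives $\mathbb P(\ell_1<\gamma/4)\le C/p^2$. By Cauchy–Schwarz,
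$$\mathbb E\sum_{i:\,\ell_i<\gamma/4}\gamma^2/\ell_i\le C .$$
So there is a set $\mathcal B$ of probability at least $3/4$ on which this sum is at most $C$ and $\|U\|\le2$.

Let $V'\in\mathcal B$, and let $V$ satisfy $\|U\|\le2$. We have $|u_i-u_i'|\le2|v_i-v_i'|/|v_i'|$. The indices with $\ell_i'\ge\gamma/4$ therefore contribute at most $16\|V-V'\|_F$ to $\|Z-Z'\|_F$. The other indices contribute at most
$$\sum_{i:\,\ell_i'<\gamma/4}\frac{4\gamma|v_i-v_i'|}{|v_i'|}\le C\|V-V'\|_F .$$
Thus $\|Z-Z'\|_F\le C\|V-V'\|_F$.

For either norm, apply (F1) to the two subsets of $\mathcal B$ on which that norm of $Z$ is at most, or at least, its median. Each has probability at least $1/4$. Since $\mathbb P(\|U\|>2)\le Ce^{-cn}$, the tail bounds follow.

**The Frobenius median.** Expanding (1),
$$b-(u_1^\top u_2)^2=\ell_1b(1-b)+\ell_1^2b^2(1-b)+O(\ell_1^3b^3).$$
The moments of the beta law give
$$\frac1p-\mathbb E(u_1^\top u_2)^2=\frac{p-1}{n(p+2)}+\frac{3(p-1)}{n(n+2)(p+4)}+O(n^{-3}).$$
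Consequently
$$\mathbb E\|Z\|_F^2=\gamma^2\Big[n\Big(1-\frac1p\Big)+n(n-1)\Big(\mathbb E(u_1^\top u_2)^2-\frac1p\Big)\Big]=2\gamma(1-\gamma)+O(1/n).$$
The tail bound and $\|Z\|_F\le p$ give $\mathbb E(\|Z\|_F-m_F)^2\le C/n$. The estimate on $m_F$ follows.

**The operator median.** Let $\hat Y_i=g_ig_i^\top/|g_i|^2-I/p$ and $X_i=(p-|g_i|^2)\hat Y_i$. Then
$$\hat Z:=\frac1n\sum_iX_i=\gamma\sum_i\hat Y_i-\Big(W-\frac{\operatorname{tr}W}pI\Big).$$
The vector $g_i$ is parallel to $W^{1/2}u_i$, and $W$ is orthogonally invariant and independent of $V$. Hence $\mathbb E[\hat Y_i\mid V]=aY_i$ for a constant $a$. For any unit vector $u$,
$$a\Big(1-\frac1p\Big)+\frac1p=\mathbb E\frac{(u^\top W^{1/2}u)^2}{u^\top Wu}\ge\mathbb E\frac{u^\top Wu}{\|W\|}\ge c .$$
Thus $a$ is bounded below for large $p$, and $\mathbb E[\hat Z\mid V]=aZ$.

The $X_i$ are independent and centred, with $\mathbb EX_i^2\preceq2I$ and $\mathbb E\operatorname{tr}X_i^4\le Cp^2$. By Jensen's inequality,
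$$a^4\,\mathbb E\|Z\|^4\le\mathbb E\operatorname{tr}\hat Z^4\le\frac{n\,\mathbb E\operatorname{tr}X_1^4+3n^2\operatorname{tr}(\mathbb EX_1^2)^2}{n^4}\le\frac{C\gamma^2}p .$$
This bounds $m_{\rm op}$. ∎

### 3.3 Proof of Proposition 7

Lemma 10 gives a constant $M$ with $\mathbb P(\|Z\|_F>M)\le Ce^{-cn}$. By Lemmas 8 and 9, for every small $\delta$ and all $p\ge p_0(\varepsilon,\delta)$,
$$\|Z\|\le3\delta,\qquad\|D-\theta Z\|_F\le C\delta\|Z\|_F\tag{3}$$
with probability at least $1-Ce^{-c\delta^2n}$.

Fixing a small $\delta$ and using Lemma 10 proves (a) and (b) for $p\ge p_0(\varepsilon)$.

For (c), take $\delta$ to be a small multiple of $\min(\eta,1)$ and apply Lemma 10 with $s=\delta\sqrt\gamma$. Smaller values of $p$ are absorbed into $C_\eta$.

For (d), Lemma 10 gives $\|Z\|_F^2/\gamma=2/\theta+o_P(1)$, and $\delta$ in (3) is arbitrary.

It remains to prove (a) and (b) for $p<p_0(\varepsilon)$. Here we quote [15, Theorem 1.1]: if $C\sqrt\gamma\le s\le c$, then $\|[T]^{-1}-I\|\le s$ with probability at least $1-e^{-cns^2}$. By (F2) and $R=[W^{-1/2}TW^{-1/2}]$, it follows that $\|D\|_F\le C\sqrt{p_0}\,s$ with probability at least $1-Ce^{-cns^2}$. This gives (a) and (b) after adjusting the constants. ∎

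## 4. Invariant mixtures of Wishart laws

In this section $D$ is *any* random element of $\mathbb S$ that has an orthogonally invariant law, is independent of $W$, and satisfies $R=I+D\succ0$. Write $W_R=R^{1/2}WR^{1/2}$. For fixed $R$, its density relative to the law of $W$ is
$$L_R(w)=(\det R)^{-n/2}\exp\big(-\tfrac n2\operatorname{tr}((R^{-1}-I)w)\big).$$
The mixture has density $L=\mathbb E_DL_R$. A Gaussian integral shows that, for fixed $D,D'$ of norm at most $1/4$,
$$\mathbb E\,L_R(W)L_{R'}(W)=\det(I-DD')^{-n/2}.\tag{4}$$

**Lemma 11.** *Let $A,B_0\in\mathbb S$ be deterministic and let $B=OB_0O^\top$ with $O$ Haar-distributed. Put*
$$X=\tfrac p2\operatorname{tr}AB,\qquad X'=\tfrac p2\operatorname{tr}A^2B^2,\qquad\Psi=\tfrac p4\|AB-BA\|_F^2 .$$

*(a) If $|t|\,\|A\|\|B\|\le c$, then $\mathbb Ee^{tX}\le\exp(Ct^2\|A\|_F^2\|B\|_F^2)$, with absolute constants.*

*(b) Suppose $p\to\infty$, $\|A\|,\|B\|\to0$ and $\|A\|_F^2,\|B\|_F^2\to2\vartheta$. Then $X\Rightarrow N(0,2\vartheta^2)$, and $X'$ and $\Psi$ tend to $2\vartheta^2$ in probability.*

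*Proof.* (a) Let $\Gamma=OH$ be the polar decomposition of a $p\times p$ standard Gaussian matrix, so that $O$ is Haar and independent of $H$. By (F3), $\mathbb E\,HB_0H=\kappa B_0$ for a scalar $\kappa$ not depending on $B_0\in\mathbb S$. Test this on the symmetric matrix with ones in positions $(1,2)$ and $(2,1)$, and use $H\succeq H^2/\|H\|$. Writing $\Gamma_1,\Gamma_2$ for the first two columns of $\Gamma$,
$$\kappa=\mathbb E(H_{11}H_{22}+H_{12}^2)\ge\mathbb E\frac{|\Gamma_1|^2|\Gamma_2|^2}{\|\Gamma\|^2}\ge cp .$$
Let $a_i$ and $b_j$ be the eigenvalues of $A$ and $B_0$. By Jensen's inequality conditionally on $O$,
$$\mathbb Ee^{s\kappa\operatorname{tr}AB}\le\mathbb Ee^{s\operatorname{tr}A\Gamma B_0\Gamma^\top}=\prod_{i,j}(1-2sa_ib_j)^{-1/2}\le e^{2s^2\|A\|_F^2\|B\|_F^2}$$
whenever $|s|\,\|A\|\|B\|\le1/4$. The last step uses $\sum_{i,j}a_ib_j=0$. Take $s=tp/(2\kappa)$.

(b) We use the eigenfunction method of Meckes [18]. Let $(E_\alpha)$ be an orthonormal basis of the antisymmetric matrices. Then $\sum_\alpha E_\alpha^2=-\frac{p-1}2I$ and $\sum_\alpha E_\alpha BE_\alpha=B/2$, so
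$$\sum_\alpha[E_\alpha,[E_\alpha,B]]=-pB .$$
Thus $X$ is an eigenfunction of the Laplacian on $SO(p)$ with eigenvalue $-p$. Also $|\nabla X|^2=p\Psi$. Integration by parts gives
$$\mathbb E\Psi=\mathbb EX^2,\qquad\frac{d}{dt}\mathbb Ee^{itX}=-t\,\mathbb E\big[\Psi e^{itX}\big].$$
By (F3), $\mathbb EX^2=p^2\|A\|_F^2\|B\|_F^2/(4d)\to2\vartheta^2$. The function $\sqrt\Psi$ is $2\sqrt p\,\|A\|\|B\|$-Lipschitz in $O$, so its variance tends to zero by (F1). Hence $\Psi\to2\vartheta^2$ in $L^1$. The differential equation now gives $\mathbb Ee^{itX}\to e^{-\vartheta^2t^2}$.

Finally, let $\tilde A,\tilde B$ be the traceless parts of $A^2,B^2$. Then
$$X'=\tfrac12\|A\|_F^2\|B\|_F^2+\tfrac p2\operatorname{tr}\tilde A\tilde B.\tag{5}$$
Since $\|\tilde A\|_F\le\|A\|\|A\|_F\to0$, the last term tends to zero in $L^2$ by (F3). ∎

**Proposition 12.** *(a) There is an absolute $\eta_*\in(0,1/4]$ such that, if $\|D\|\le\eta_*\sqrt\gamma$ and $\|D\|_F\le M\sqrt\gamma$ almost surely, then $\mathbb EL(W)^2\le C_M$.*

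*(b) Let $p\to\infty$ and $\gamma\to\gamma_\infty<1$. If $\|D\|/\sqrt\gamma\to0$ and $\|D\|_F^2/\gamma\to2\vartheta$ in probability, then*
$$L(W)=\exp\big(\vartheta J(W)-\vartheta^2/2\big)+o_P(1).\tag{6}$$

*Proof.* (a) Let $D'$ be an independent copy of $D$. By (4), $\mathbb EL(W)^2=\mathbb Ee^Q$, where
$$Q=\frac n2\sum_{k\ge1}\frac{\operatorname{tr}(DD')^k}k .$$
Condition on $D$ and on the spectrum of $D'$, and use Lemma 11 with $A=D/\sqrt\gamma$ and $B=D'/\sqrt\gamma$. The term $k=1$ equals $X$, and the term $k=2$ equals $\frac\gamma2(X'-\Psi)$. For $k\ge2$ we have $|\operatorname{tr}(DD')^k|\le\|DD'\|_F^2\|DD'\|^{k-2}$, and $\frac n2\|DD'\|_F^2=\gamma X'$. Therefore
$$Q\le X+X',\qquad\big|Q-X-\tfrac\gamma2(X'-\Psi)\big|\le\|DD'\|\,X' .\tag{7}$$
Apply Lemma 11(a) to $(A,B)$ and, through (5), to $(\tilde A,\tilde B)$. For small $\eta_*$ this gives
$$\mathbb Ee^{2Q}\le(\mathbb Ee^{4X}\,\mathbb Ee^{4X'})^{1/2}\le C_M,\tag{8}$$
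which proves (a).

(b) Condition $D$ on an orthogonally invariant event, of probability tending to one, on which both limits hold uniformly. This changes $L(W)$ by $o(1)$ in $L^1$.

By (7) and Lemma 11(b), $Q\Rightarrow N(0,2\vartheta^2)$. Together with (8), this gives
$$\mathbb EL(W)^2\to e^{\vartheta^2}.\tag{9}$$

Next we find the law of $J(W_R)$. Condition on $W$ and on the spectrum of $D$. By (F2), both $\|W-I\|_F^2$ and $\|W^2-I\|_F^2$ are $O_P(p\gamma)$. By (F3), both $\operatorname{tr}DW$ and $\operatorname{tr}DW^2$ are $O_P(\gamma/\sqrt p)$. Also by (F3), the conditional mean of $\operatorname{tr}DWDW$ is
$$\frac{\|D\|_F^2}d\Big(\frac{(\operatorname{tr}W)^2+\operatorname{tr}W^2}2-\frac{\operatorname{tr}W^2}p\Big)=2\vartheta\gamma+o_P(\gamma).$$
As a function of the rotation of $D$, this trace is Lipschitz with constant $4\|W\|^2\|D\|\|D\|_F=O_P(\gamma)$. By (F1) it fluctuates by $O_P(\gamma/\sqrt p)$. Thus
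$$\operatorname{tr}W_R=\operatorname{tr}W+o_P(\gamma),\qquad\operatorname{tr}W_R^2=\operatorname{tr}W^2+2\vartheta\gamma+o_P(\gamma).$$
Substituting into the definition of $J$ gives $J(W_R)=J(W)+\vartheta+o_P(1)$. By (F4), $J(W_R)\Rightarrow N(\vartheta,1)$.

Let $(L_\infty,N)$ be any subsequential limit in law of $(L(W),J(W))$, so that $N$ is standard normal. For bounded continuous $h$, uniform integrability gives
$$\mathbb EL_\infty h(N)=\lim\mathbb Eh(J(W_R))=\mathbb Eh(N+\vartheta).$$
Hence $\mathbb E[L_\infty\mid N]=e^{\vartheta N-\vartheta^2/2}$. This conditional expectation has second moment $e^{\vartheta^2}$, while $\mathbb EL_\infty^2\le e^{\vartheta^2}$ by (9) and Fatou's lemma. So $L_\infty=e^{\vartheta N-\vartheta^2/2}$ almost surely, which proves (6). ∎

**Lemma 13.** *Let $p\to\infty$ and $\gamma\to\gamma_\infty<1$. Suppose $L$ and $L'$ are sub-probability densities relative to the law of $W$, and that both satisfy (6). Then*
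$$\mathbb E|L(W)-L'(W)|\to0,\qquad\mathbb E\big|L(W)-\mathbb E[L(W)\mid[W]]\big|\to0 .$$

*Proof.* The variables $L(W)$ and $L'(W)$ are nonnegative, have mean at most one, and converge in law to a variable of mean one. They are therefore uniformly integrable, which gives the first claim.

The truncation $h_M=\min(e^{\vartheta J(W)-\vartheta^2/2},M)$ is a function of $[W]$. So the second expectation is at most $2\,\mathbb E|L(W)-h_M|$, which tends to $2\,\mathbb E(e^{\vartheta N-\vartheta^2/2}-M)_+$. Let $M\to\infty$. ∎

## 5. Proofs of Theorems 1 and 2 and the corollaries

We return to the matrix $D$ of Section 2.

### Proof of Theorem 1

Write $\mathbb P([W]\in\mathcal A)=e^{-t}$. The case $t=\infty$ follows from Lemma 6 by absolute continuity.

By Proposition 7(b) and (c), for a suitable constant $M$ the event
$$\{\|D\|\le\eta_*\sqrt\gamma,\ \|D\|_F\le M\sqrt\gamma\}$$
fails with probability at most $Ce^{-cp}$. Conditioning on it, Lemma 6, Proposition 12(a) and Cauchy–Schwarz give
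$$\mathbb P([T]\in\mathcal A)\le Ce^{-t/2}+Ce^{-cp}.$$
For any fixed $C_1$, this proves the theorem when $t\le C_1p$.

Now let $t>C_1p$, with $C_1$ large. By Proposition 7(a) and (b), the event
$$\{\|D\|\le1/4,\ n\|D\|_F^2\le t/2\}$$
fails with probability at most $Ce^{-ct}+Ce^{-cn}$. For each fixed $D$ in this event, (4) gives
$$\mathbb EL_R(W)^2=\det(I-D^2)^{-n/2}\le e^{n\|D\|_F^2}\le e^{t/2}.$$
By Cauchy–Schwarz, $\mathbb P([W_R]\in\mathcal A\mid D)\le e^{t/4}e^{-t/2}=e^{-t/4}$. Averaging over $D$ finishes the proof. ∎

### Proof of Theorem 2

By passing to subsequences, assume $\gamma\to\gamma_\infty<1$. By Propositions 7 and 12(b), the density $L$ of $W_R$ satisfies (6) with $\vartheta=\lim\theta$. Lemmas 6 and 13 then give the stated formula for the density of $[T]$.

Put $a=1-\tau(1+\gamma)$, which is positive for large $p$. On the event $\tau\|W\|<1$, whose probability tends to one, let
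$$\widetilde W=a(W^{-1}-\tau I)^{-1}.$$
Then $[\widetilde W]=[S_\tau]$. By Lemma 13, it suffices to show that the sub-probability density $\Lambda$ of $\widetilde W$ also satisfies (6).

The matrix $\Omega=W^{-1}$ has Lebesgue density proportional to $(\det\Omega)^{-(n+p+1)/2}\exp(-\frac n2\operatorname{tr}\Omega^{-1})$. The change of variables $\Omega=a\widetilde W^{-1}+\tau I$ is affine in $\widetilde W^{-1}$. Evaluating the resulting density ratio at $W$, with $H=W-(1+\gamma)I$, we get
$$\Lambda(W)=a^{p(p+1)/2}\det(I+\tau H)^{-(n+p+1)/2}\exp\Big(\frac n2\operatorname{tr}\big(W-W(I+\tau H)^{-1}\big)\Big).$$
Let $t_k=\operatorname{tr}(W-I)^k$. Since $\|H\|=O_P(\sqrt\gamma)$ and $\tau=O(1/p)$, Taylor expansion gives
$$\begin{aligned}\log\Lambda(W)={}&\frac\tau2\big(nt_2-(2p+1)t_1-p(p+1)\big)\\&+\tau^2\Big(-\frac{p(p+1)(1+\gamma)^2}4+\frac{n+p+1}4\operatorname{tr}H^2-\frac n2\operatorname{tr}WH^2\Big)+O_P(1/p).\end{aligned}\tag{10}$$

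The variable $t_1$ has mean zero and variance $2\gamma$. The definition of $J$ and its tightness give
$$\frac{t_2}\gamma=(2J(W)+p+1)\Big(1+\frac{t_1}p\Big)^2+\frac{nt_1^2}{p^2}=2J(W)+p+1+2t_1+o_P(1).\tag{11}$$
So the first line of (10) is $\theta J(W)+o_P(1)$.

By (11), $t_2=p\gamma(1+o_P(1))$. Also $t_3=p\gamma(\gamma+o_P(1))$. This follows from the Marchenko–Pastur law if $\gamma_\infty>0$, and from $|t_3|\le\|W-I\|t_2$ if $\gamma_\infty=0$. Hence
$$\operatorname{tr}H^2=p\gamma(1+\gamma+o_P(1)),\qquad\operatorname{tr}WH^2=p\gamma(1+o_P(1)).$$
The second line of (10) is therefore
$$\theta^2\Big(-\frac{(1+\gamma)^2}4+\frac{(1+\gamma)^2}4-\frac12\Big)+o_P(1)=-\frac{\theta^2}2+o_P(1).$$
Thus $\Lambda$ satisfies (6). ∎

### Proof of Corollary 4

By Theorem 1, it suffices to prove each statement for $[S]$. The first is (F2). For $S$ itself, the second is the Koltchinskii–Lounici inequality [14], and the third is Bernstein's inequality with a union bound.

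Bernstein's inequality also gives $|\operatorname{tr}S/p-1|\le C\sqrt{t/n}$ with probability at least $1-2e^{-t}$. This allows us to replace $S$ by $[S]$ when $t\le cn$. The range $cn<t\le n$ follows by changing the constants. ∎

### Proof of Corollary 5

By Theorem 2, a maximal coupling gives $[T]=[S_\tau]$ with probability tending to one. The matrix $(1-\tau)(W^{-1}-\tau I)^{-1}$ is obtained from $W$ by replacing each eigenvalue $\lambda$ with
$$\lambda\Big(1+\frac{\tau(\lambda-1)}{1-\tau\lambda}\Big).$$
By (F2), with probability tending to one, each relative change is at most $C\tau\sqrt\gamma\le C/\sqrt{np}$. Conjugating by $\Sigma^{1/2}$ and normalizing the trace gives the matrix inequalities.

For $\Sigma=I$ we have $\operatorname{tr}W/p=1+O_P((np)^{-1/2})$. So
$$n\lambda_{\max}([T])=n\lambda_{\max}(W)+O_P(\sqrt{n/p}).$$
The denominator in the corollary has order $\sqrt n\,p^{-1/6}$, so this error is negligible. The stated limit holds for $\lambda_{\max}(W)$ by [12] when $\gamma_\infty>0$, and by [7] when $\gamma_\infty=0$. ∎

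## 6. Proof of Theorem 3

### Part (a)

By Theorem 2 and the uniform integrability shown in Lemma 13, the distance tends to
$$\tfrac12\,\mathbb E\big|e^{\vartheta N-\vartheta^2/2}-1\big|=2\Phi(\vartheta/2)-1,$$
where $N$ is standard normal and $\vartheta=1/(1-\gamma_\infty)$.

### Part (b)

Let $k=n-p\ge1$ and $\beta=k/n\to0$. We first prove that $\|D\|_F\to\infty$ in probability. To do so, we bound the Euclidean norm of $\ell-\gamma\mathbf 1$ from both sides, where $\ell=(\ell_1,\dots,\ell_n)$.

**Lower bound.** Write $I_n-V^\top V=Q^\top Q$, where $Q$ is a uniform $k\times n$ matrix with orthonormal rows and columns $q_i$. Put $z_i=|q_i|-\sqrt\beta$. Then
$$\gamma-\ell_i=z_i(z_i+2\sqrt\beta),\qquad|\ell-\gamma\mathbf 1|\ge\sqrt\beta\,|z| .$$
By (F1), $\mathbb Ez_1^6\le C/n^3$. Since $\beta\ge1/n$, Cauchy–Schwarz gives
$$\frac{2\gamma\beta}{n+2}=\operatorname{Var}\ell_1=\mathbb Ez_1^2(z_1+2\sqrt\beta)^2\le(\mathbb Ez_1^2)^{1/2}\,\frac{C\beta}{\sqrt n}.$$
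So $\mathbb E|z|^2\ge c$. The function $|z|$ is 1-Lipschitz in $Q$. Hence, with probability tending to one,
$$|\ell-\gamma\mathbf 1|\ge c\sqrt\beta.\tag{12}$$

**Upper bound when $\|D\|_F\le M$.** By (F1) and a union bound, we may assume $\min_i\ell_i\ge3/4$. Put $w_i=\gamma/(v_i^\top R^{-1}v_i)$, so that $D=\sum_i(w_i-1)v_iv_i^\top$. The matrix $((v_i^\top v_j)^2)_{ij}$ has diagonal entries $\ell_i^2$ and row sums $\ell_i$. By Gershgorin's theorem its eigenvalues exceed $1/4$. Thus $|w-\mathbf 1|\le2M$.

The matrix $R^{-1/2}V\operatorname{diag}(w)^{1/2}$ has orthonormal rows, and its columns have squared length $\gamma$. Complete it to an orthogonal matrix by adding a $k\times n$ block $A$. The columns $a_i$ of $A$ have squared length $\beta$. The rows of $A\operatorname{diag}(w)^{1/2}$ span the kernel of $V$, so
$$1-\ell_i=w_i\,a_i^\top(I+E)^{-1}a_i,\qquad E=\sum_j(w_j-1)a_ja_j^\top .$$
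The matrix $((a_i^\top a_j)^2)_{ij}$ has row sums $\beta$. So the map $y\mapsto\sum y_ja_ja_j^\top$ and its adjoint have norm at most $\sqrt\beta$. It follows that $\|E\|_F\le2M\sqrt\beta$. For small $\beta$, the matrix $F=(I+E)^{-1}-I$ then satisfies $\|F\|_F\le4M\sqrt\beta$. From
$$\gamma-\ell_i=\beta(w_i-1)+w_i\,a_i^\top Fa_i$$
we conclude that $|\ell-\gamma\mathbf 1|\le C_M\beta$. For small $\beta$ this contradicts (12). Hence $\mathbb P(\|D\|_F\le M)\to0$ for every $M$.

**Separating the laws.** Condition on $R$ and put $b=\|D\|_F^2\le p^2$. Wishart moments give
$$\mathbb E\operatorname{tr}W_R=p,\qquad\operatorname{Var}\operatorname{tr}W_R=\frac{2(p+b)}n,\qquad\mathbb E\operatorname{tr}W_R^2=\Big(1+\frac1n\Big)(p+b)+p\gamma .$$
The gradient of $\operatorname{tr}W_R^2$ with respect to $G$ is $\frac4nRWRG$. The Gaussian Poincaré inequality and Hölder's inequality for Schatten norms give
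$$\operatorname{Var}\operatorname{tr}W_R^2\le\frac{16}n\,\mathbb E\|W\|^3\operatorname{tr}R^4\le\frac{C(p+b^2)}n .$$
By Chebyshev's inequality, if $b\to\infty$ then
$$\frac{p^2\operatorname{tr}W_R^2}{(\operatorname{tr}W_R)^2}=p+p\gamma+b+o_P(b).$$
So $J(T)\to\infty$ in probability. The same bounds with $R=I$ give $J(W)=O_P(1)$. Since $J$ depends only on the shape, (b) follows.

### Part (c)

**The case $\gamma_\infty=0$.** Put $k=n-m$, so that $k\sim2/\gamma$, and let $\Pi=\sum_{i\le k}v_iv_i^\top$. The sample covariance of $g_{k+1},\dots,g_n$ is proportional to $W^{1/2}(I-\Pi)W^{1/2}$. As in Lemma 6, its shape is that of an invariant Wishart mixture, with perturbation
$$D^{(m)}=-\frac{\Pi^\circ}{1-\operatorname{tr}\Pi/p},\qquad\Pi^\circ=\sum_{i\le k}\ell_iY_i .$$
The denominator tends to one in probability, because $\mathbb E\operatorname{tr}\Pi/p=k/n\to0$.

The $n$ matrices $\ell_iY_i$ are exchangeable and sum to zero. Hence
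$$\mathbb E\|\Pi^\circ\|_F^2=\frac{k(n-k)}{n-1}\Big(1-\frac1p\Big)\mathbb E\ell_1^2\sim2\gamma .$$
The map $V\mapsto\Pi^\circ$ is 2-Lipschitz and $n^{-1/2}=o(\sqrt\gamma)$. So (F1) gives $\|\Pi^\circ\|_F^2/\gamma\to2$ in probability.

For a fixed unit vector $x$, the variable $x^\top\Pi x$ has law $\mathrm{Beta}(k/2,(n-k)/2)$. By chi-square tail bounds, for $t\le cn$ it deviates from $k/n$ by more than $C(\sqrt{kt}+t)/n$ with probability at most $4e^{-t}$. A union bound over a $1/4$-net of the sphere, of size at most $9^p$, gives
$$\|\Pi^\circ\|=O_P\big((\sqrt{kp}+p)/n\big)=o_P(\sqrt\gamma).$$
Thus Proposition 12(b) applies to both $D$ and $D^{(m)}$ with $\vartheta=1$. Lemma 13 gives $d_{\rm TV}([T],[S^{(m)}])\to0$.

**The case $0<\gamma_\infty<1$.** Suppose the distance tends to zero. Then eventually $m\ge p$, since otherwise $S^{(m)}$ is singular. The density of $[S^{(m)}]$ relative to $[W]$ is proportional to $\det[W]^{(m-n)/2}$. By Theorem 2,
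$$\frac{m-n}2\log\det[W]-\theta J(W)\tag{13}$$
must be deterministic up to $o_P(1)$.

Up to constants and $o_P(1)$, we have $\log\det[W]=\operatorname{tr}(\log W-W)$ and, by (11), $J(W)=t_2/(2\gamma)-t_1$. For functions $f$ analytic near the Marchenko–Pastur support, the centred statistics $\operatorname{tr}f(W)$ are jointly asymptotically Gaussian, and the limiting variance is positive unless $f$ is constant [1, 17]. So the centred pair $(\log\det[W],J(W))$ has a nondegenerate Gaussian limit.

Normalize the coefficient vector in (13), whose length is at least one, and pass to a subsequence along which it converges. We obtain a nontrivial linear combination of the limiting pair that is constant. This is a contradiction. ∎
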